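\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\p}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[]{The Beurling--Selberg Problem for Arbitrary Functions\\ in de Branges Spaces}
\author{Claude}
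\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem of majorizing an arbitrary function by an entire function of prescribed exponential type, with the error measured in a de Branges metric. We prove that an extremal majorant exists as soon as some majorant does, that it interpolates the function on the support of an Aleksandrov--Clark measure, and that it is unique when the function is differentiable. Under a mild condition on the metric, this interpolation property characterizes the extremal functions. We then solve the problem for mixtures of Gaussians against \emph{signed} measures: if the measure changes sign $k$ times, the nodes come from an explicit $k$-parameter family and the extremal function is given by a closed formula. In Euclidean spaces we obtain uniqueness for radial functions among all competitors, and we show that without radial symmetry uniqueness fails for every convex spectrum in every dimension $d\geq 2$.
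\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The \emph{exponential type} of an entire function $F$ is the number $\tau(F)=\limsup_{|z|\to\infty}|z|^{-1}\log|F(z)|$. If $\tau(F)\leq 2\pi$ and $F$ is integrable on $\R$, then Poisson summation and a formula of J. Vaaler \cite[Theorem 9]{V} give
\begin{equation}\label{classical}
\int_\R F(x)\dd x=\sum_{n\in\Z}F(n),\qquad F(z)=\frac{\sin^2\pi z}{\pi^2}\sum_{n\in\Z}\bigg\{\frac{F(n)}{(z-n)^2}+\frac{F'(n)}{z-n}\bigg\}.
\end{equation}
The Beurling--Selberg problem asks for an entire function $M$ of given type that lies above a given function $g$ on $\R$ and minimizes the integral of $M-g$. Suppose that $g$ is differentiable and that a majorant of type $2\pi$ happens to touch $g$ at the integers. Then the first identity in \eqref{classical} shows that it is extremal, and the second shows that it is unique.

Much of the theory follows this pattern. One chooses the nodes in advance, and then looks for functions $g$ whose interpolant at these nodes stays on one side of $g$. This was carried out for $\sgn(x)$ and for intervals by Beurling and Selberg (see \cite{V}), for exponentials by S. Graham and J. Vaaler \cite{GV}, and for positive mixtures of Gaussians by E. Carneiro, F. Littmann and J. Vaaler \cite{CLV}. J. Holt and J. Vaaler \cite{HV} brought in de Branges spaces to handle weights and radial functions on $\R^d$, and E. Carneiro and F. Littmann \cite{CL,CL2} extended exponential and Gaussian subordination to that setting. F. Gon\c{c}alves \cite{G} generalized the second identity in \eqref{classical} to de Branges spaces that are closed under differentiation and satisfy a lower bound on the derivative of the phase (see also \cite{GL}). He deduced the uniqueness of these extremal functions among radial competitors. As noted in \cite[Remark after Theorem 3]{CL2}, uniqueness for a general de Branges weight was left open even for the Gaussian.

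Outside these families the classical nodes may be the wrong ones. This happens for intervals of non-integer length \cite{L}. It also happens for the function $(x^2-a^2)/(x^2+a^2)^2$, which is a signed mixture of Gaussians and which A. Chirre and F. Gon\c{c}alves \cite{ChG} treated by a special construction in order to bound $\zeta'/\zeta$. In this paper we start from the function $g$ and determine what the nodes must be.

\subsection{De Branges Spaces}
Let $\U$ be the open upper half-plane and write $F^*(z)=\ov{F(\ov z)}$. Throughout the paper $E=A-iB$, with $A$ and $B$ real entire, is a Hermite--Biehler function, that is, $|E^*|<|E|$ in $\U$. \emph{We always assume that $E$ has no real zeros, has bounded type in $\U$, and that $\tau=\tau(E)>0$.} We put
$$
\dd\mu(x)=|E(x)|^{-2}\dd x,\qquad \Theta=E^*/E .
$$
On the real line $\Theta=e^{2i\p}$, where the phase $\p$ satisfies $\p'>0$. Lebesgue measure corresponds to $E(z)=e^{-i\pi z}$.

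By Krein's theorem, the de Branges space $\HH(E)$ consists of the entire functions of type at most $\tau$ in $L^2(\mu)$. We denote by $\X$ the space of real entire functions of type at most $2\tau$ in $L^1(\mu)$. Equivalently, $F\in\X$ if $F$ is real entire and $F/E^2$ lies in the Hardy space $H^1(\U)$. Point evaluations on $\X$ are locally uniformly bounded. Hence every bounded sequence in $\X$ has a subsequence that converges locally uniformly to an element of $\X$. For these facts see \cite[Lemmas 9 and 12]{HV} and \cite[\S1.2 and \S3.1]{G}.

Let $\Sch$ be the set of analytic functions $s$ on $\U$ with $|s|\leq1$. For $s\in\Sch$ the function
$$
H_s=\frac{1+\Theta s}{1-\Theta s}
$$
has positive real part. So there are a number $p_s\geq0$ and a measure $\nu_s\geq 0$ on $\R$ such that
\begin{equation}\label{herglotz}
\re H_s(z)=p_s\,y+\frac y\pi\int_\R\frac{|E(t)|^2\dd\nu_s(t)}{|t-z|^2}\qquad (z=x+iy\in\U).
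\end{equation}
Thus $|E|^2\nu_s$ is an Aleksandrov--Clark measure of $\Theta s$. We call $\Tau(s)=\supp\nu_s$ the set of \emph{nodes} of $s$. For example, $\nu_0=\mu$, while $\Tau(1)$ and $\Tau(-1)$ are the zero sets of $B$ and $A$.

We call a measure $\nu\geq0$ a \emph{quadrature} if $\int|f|^2\dd\nu=\int|f|^2\dd\mu$ for all $f\in\HH(E)$. We will use the following theorem of L. de Branges \cite[Theorem 32]{B}:
\begin{equation}\label{dB}
\text{every quadrature equals $\nu_s$ for some $s\in\Sch$ with $p_s=0$.}
\end{equation}

Some of our results require the condition
\begin{equation}\label{C}
\liminf_{y\to\infty}|\Theta(iy)|<1 .
\end{equation}
It holds for Lebesgue measure and for the spaces associated with power weights (see \S\ref{hom}).

\subsection{Main Results}
Let $g:\R\to[-\infty,\infty)$ be measurable. A \emph{majorant} of $g$ is a real entire function $M$ of type at most $2\tau$ such that $M\geq g$ on $\R$ and $\int(M-g)\dd\mu<\infty$. It is \emph{extremal} if it minimizes this integral. Minorants are covered by changing the sign of $g$. We write $\ov g$ for the upper semicontinuous envelope of $g$. Every majorant satisfies $M\geq\ov g$, and its \emph{contact set}
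$$
Z(M)=\{x\in\R: M(x)=\ov g(x)\}
$$
is closed.

\begin{theorem}\label{thm1}
Let $g$ have at least one majorant.
\begin{enumerate}
\item An extremal majorant exists.
\item If $M$ is extremal, then $\Tau(s)\subset Z(M)$ for some $s\in\Sch$.
\item If $g$ is differentiable outside a set of $k\geq0$ points, then the convex set of extremal majorants has dimension at most $k$. In particular, a differentiable function has exactly one extremal majorant.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Assume in addition that \eqref{C} holds.
\begin{enumerate}
\item A majorant $M$ is extremal if and only if $\Tau(s)\subset Z(M)$ for some $s\in\Sch$.
\item If $M$ is extremal and $M_0$ is any majorant, then
\begin{equation}\label{duality}
\int_\R(M_0-M)\dd\mu=\min_{s\in\Sch}\int_\R(M_0-\ov g)\dd\nu_s,
\end{equation}
and $s$ is a minimizer exactly when $\Tau(s)\subset Z(M)$. If $|g|$ is bounded by a function in $\X$, this becomes
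\begin{equation}\label{duality2}
\int_\R M\dd\mu=\max_{s\in\Sch}\int_\R\ov g\dd\nu_s .
\end{equation}
\item If $g$ is differentiable outside a set of $k\geq1$ points, then the set of extremal majorants has dimension at most $k-1$.
\end{enumerate}
\end{theorem}

\noindent{\it Remark:} By item (3), one singular point, as in $\sgn(x)$, $e^{-|x|}$ or $\log|x|$, never destroys uniqueness. Two points can: an interval of integer length has a one-parameter family of extremal majorants \cite{GV}. For polynomials on a compact interval, uniqueness for differentiable functions and its link with quadrature formulas go back to R. Bojanic and R. DeVore \cite{BD}. See \cite{P} for the finite-dimensional theory, which is the model for Theorems \ref{thm1} and \ref{thm2}.

\smallskip

For a general $g$ we have no closed form for $s$. The next theorem locates $s$ for a large class of even functions. Assume that $E^*(z)=E(-z)$, and let
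\begin{equation}\label{mixture}
g(x)=\int_0^\infty e^{-\lambda x^2}\dd\rho(\lambda),
\end{equation}
where $\rho\neq 0$ is a finite signed measure on $(0,\infty)$. We say that $\rho$ has \emph{at most $k$ sign changes} if $(0,\infty)$ can be partitioned into at most $k+1$ intervals, on each of which $\rho\geq0$ or $\rho\leq0$.

Let $\B_k\subset\Sch$ be the set of functions $s=\pm q^*/q$, where $q$ is a polynomial of degree $n\leq k$ with zeros in the open lower half-plane, $q(0)=1$ and $q^*(z)=q(-z)$. Such a polynomial depends on $n$ real parameters. Write $Eq=A_q-iB_q$ with $A_q$ and $B_q$ real entire. Put $(\Phi,\ep)=(B_q,1)$ for the plus sign and $(\Phi,\ep)=(A_q,0)$ for the minus sign. Then $\Tau(s)$ is the zero set of $\Phi$. Finally, define
\begin{equation}\label{Psi}
\Psi(w)=\prod_{t>0,\ \Phi(t)=0}\Big(1-\frac w{t^2}\Big)^2
\end{equation}
and
\begin{equation}\label{kappa}
\kappa(\lambda)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{e^{-\lambda w}}{\Psi(w)}\dd w,\qquad \kappa_u(\lambda)=\int_0^\lambda\kappa(t)\,e^{-u(\lambda-t)}\dd t .
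\end{equation}

\begin{theorem}\label{thm3}
Let $E$ satisfy \eqref{C} and $E^*(z)=E(-z)$. Let $g$ be given by \eqref{mixture}, where $\rho$ has at most $k$ sign changes, and assume that $|g|$ is bounded by a function in $\X$. Then $g$ has a unique extremal majorant $M$. The maximum in \eqref{duality2} is attained at a unique $s\in\Sch$, and this $s$ belongs to $\B_k$. In particular,
\begin{equation}\label{value}
\int_\R M\dd\mu=\max_{\pm q^*/q\,\in\,\B_k}\ \sum_{\Phi(t)=0}\frac{\pi\,|q(t)|^2\,g(t)}{A_q(t)B_q'(t)-A_q'(t)B_q(t)} .
\end{equation}
If $n,\ep,\Psi,\kappa$ correspond to the maximizer, then for all real $x$
\begin{equation}\label{formula}
M(x)=g(x)+\Psi(x^2)\int_0^\infty\big\{\ep\,\kappa_0(\lambda)-\kappa_{x^2}(\lambda)\big\}\dd\rho(\lambda),
\end{equation}
and the $n$ parameters of $q$ satisfy the $n$ equations
\begin{equation}\label{equations}
\int_0^\infty\kappa_0^{(j)}(\lambda)\dd\rho(\lambda)=0\qquad(1-\ep\leq j\leq n-\ep).
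\end{equation}
\end{theorem}

\noindent{\it Remark:} The case $k=0$ is the Gaussian subordination of \cite{CLV,CL2}, where certain infinite positive measures are also allowed. Signed measures occur in \cite{CG} under conditions that keep the classical nodes optimal. Theorem \ref{thm3} imposes no such condition. For Lebesgue measure it covers every linear combination of $k+1$ Gaussians or of $k+1$ functions $e^{-a|x|}$, and every integrable even rational function with purely imaginary poles. The bound $n\leq k$ is sharp for every $k$ (see the end of Section \ref{gauss}).

As an example, take $E(z)=e^{-i\pi z}$ and $g(x)=(x^2-a^2)/(x^2+a^2)^2$. Here $\dd\rho=(1-2a^2\lambda)e^{-a^2\lambda}\dd\lambda$ and $k=1$. For $q(z)=1-i\pi bz$ we have $A_q(z)=\cos\pi z-\pi bz\sin\pi z$. With $\ep=0$ and $l=\pi a$, equation \eqref{equations} reads $b=(1-2l\tanh l)/(2l^2+l\tanh l)$, which is the value found in \cite{ChG}.

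\smallskip

We also prove that the extremal functions for radial problems in $\R^d$ are unique among all competitors (Theorem \ref{radial}). Without radial symmetry, uniqueness for smooth functions fails whenever $d\geq2$ (Theorem \ref{nonunique}). Lastly, best two-sided approximations of continuous functions on $\R$ are unique (Theorem \ref{jackson}).

\subsection{Organization of the Paper}
Section \ref{general} develops substitutes for the two identities in \eqref{classical}, valid for every $s\in\Sch$, and uses them to prove Theorems \ref{thm1} and \ref{thm2}. Section \ref{gauss} combines these theorems with total positivity to prove Theorem \ref{thm3}. Section \ref{app} treats power weights, Euclidean spaces and two-sided approximation.

\subsection{Notation Remark}
We write $z=x+iy$ and $h_\pm=\max\{\pm h,0\}$. The Poisson integral of a measure $\sigma$ is $P[\sigma](z)=\frac y\pi\int|t-z|^{-2}\dd\sigma(t)$. Constants implied by $\ll$ may depend on the functions involved, but not on the variable. When \eqref{C} holds, $y_m\to\infty$ denotes a fixed sequence with $\sup_m|\Theta(iy_m)|<1$.

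\section{Quadrature and Interpolation in de Branges Spaces}\label{general}

\subsection{Preliminary Results}
A function in $H^1(\U)$ is the Poisson integral of its boundary values, and these have integral zero. Hence, for $F\in\X$,
\begin{equation}\label{estF}
|F(z)/E(z)^2|\ll 1/y\quad\text{in }\U,\qquad F(iy)/E(iy)^2=o(1/y)\quad\text{as }y\to\infty .
\end{equation}
Every analytic function with non-negative real part in $\U$ is $O((1+|z|)^2/y)$. Since $1+H_s=2/(1-\Theta s)$, we get
\begin{equation}\label{estH}
|1+H_s(z)|\ll(1+|z|)^2/y,\qquad\text{and}\qquad |1+H_s(iy_m)|\ll1\ \text{ if \eqref{C} holds.}
\end{equation}
In particular, \eqref{C} implies that $p_s=0$ for all $s$.

Suppose that $\Tau(s)$ has no accumulation point in an open interval $I$. By \eqref{herglotz}, $H_s$ continues meromorphically across $I$. It has simple poles at the nodes and is purely imaginary at the other points of $I$. Thus $s$ continues analytically across $I$, and $s=e^{i\psi}$ on $I$. The function $\psi$ is non-decreasing because $|s|\leq 1$ in $\U$. Moreover,
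\begin{equation}\label{nodes}
\Tau(s)\cap I=\{t\in I: 2\p(t)+\psi(t)\in2\pi\Z\},\qquad \nu_s(\{t\})=\frac{2\pi}{|E(t)|^2\,(2\p'(t)+\psi'(t))}
\end{equation}
at these nodes. If $I=\R$, then $s$ is a meromorphic inner function, and it is a finite Blaschke product exactly when $\psi$ is bounded.

Our estimates degenerate near the real axis. The following lemma repairs this, by the argument that proves the Hardy--Littlewood inequality in \cite[\S9]{FS}.

\begin{lemma}\label{growth}
Let $v\geq0$ be continuous and subharmonic in $\C$. If $v(z)\ll(1+|z|)^a|y|^{-b}$ with $a\geq b\geq1$, then $v(z)\ll(1+|z|)^{a-b}$.
\end{lemma}

\begin{proof}
Put $p=1/(2b)$ and let $r\geq1$. Let $z_0$ maximize $(r-|z|)^2v(z)^p$ on $|z|\leq r$, and put $\delta=r-|z_0|$. We may assume that the maximum is positive. On the disc $|z-z_0|\leq\delta/2$ we have $v^p\leq4v(z_0)^p$. The mean value inequality on this disc gives
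$$
v(z_0)\ll\delta^{-2}v(z_0)^{1-p}\iint_{|z|<r}v^p\dd x\dd y\ll\delta^{-2}v(z_0)^{1-p}\,r^{2+(a-b)p}.
$$
So the maximum is $O(r^{2+(a-b)p})$, and $v(z)\ll r^{a-b}$ for $|z|\leq r/2$.
\end{proof}

The next proposition replaces the interpolation formula in \eqref{classical}. Since no series has to converge, it needs no regularity of $E$ or of the nodes.

\begin{proposition}\label{uniq}
Let $s\in\Sch$ and let $S\subset\R$ have $k\geq0$ points. Let $V$ be the space of $F\in\X$ such that
$$
F=0\ \text{ on }\Tau(s),\qquad F'=0\ \text{ on }\Tau(s)\setminus S,\qquad\int_\R F\dd\mu=0 .
$$
Then $\dim V\leq k$. If \eqref{C} holds and $k\geq1$, then $\dim V\leq k-1$.
\end{proposition}

\begin{proof}
If $\Tau(s)$ has a finite accumulation point, then $V=\{0\}$. Otherwise $H_s$ is meromorphic in $\C$ and $H_s^*=-H_s$. For $F\in V$ define
$$
W=\frac{F\,(H_s^2-1)}{EE^*}.
$$
Then $W^*=W$, and in $\U$ we have
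\begin{equation}\label{W}
W=s\,(1+H_s)^2\,F/E^2 .
\end{equation}
Hence $W$ has no poles off the real axis. The zeros of $F$ cancel the double poles of $H_s^2$, except that simple poles may remain on $S$.

By \eqref{estF}, \eqref{estH} and \eqref{W} we have $|W(z)|\ll(1+|z|)^4|y|^{-3}$. Lemma \ref{growth} shows that the entire function $W(z)\prod_{t\in S}(z-t)$ is a polynomial. The same estimates give $W(iy)=o(y)$. Therefore
$$
W(z)=c+\sum_{t\in S}\frac{c_t}{z-t}
$$
with real coefficients. Suppose that every $c_t$ vanishes. Then $F=c\,|E|^2/(H_s^2-1)$ on $\R\setminus\Tau(s)$, where $H_s^2-1\leq-1$. The condition $\int F\dd\mu=0$ forces $c=0$, so $F=0$. Thus the linear map $F\mapsto(c_t)_{t\in S}$ is injective on $V$.

If \eqref{C} holds, then $W(iy_m)=o(1/y_m)$. This gives $c=0$ and the additional relation $\sum_t c_t=0$.
\end{proof}

We now replace Poisson summation. The usual method is to write $F\in\X$ as $ff^*-hh^*$ with $f,h\in\HH(E)$. In \cite[\S4.2]{G} this requires that $g$ have both a majorant and a minorant, or that the space be homogeneous. The following result avoids any such decomposition.

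\begin{proposition}\label{quad}
Assume \eqref{C}. Let $s\in\Sch$ and $F\in\X$. If $F_-$ or $F_+$ belongs to $L^1(\nu_s)$, then $F\in L^1(\nu_s)$ and
$$
\int_\R F\dd\nu_s=\int_\R F\dd\mu .
$$
\end{proposition}

\begin{proof}
We may assume that $F_-\in L^1(\nu_s)$. The function $U=F/(EE^*)$ is analytic near $\R$ and real on $\R$. In $\U$ we have $U(H_s-1)=s(1+H_s)F/E^2$, so
$$
v=\re\{U(H_s-1)\}+P[F\mu]+P[F_-\nu_s]
$$
is harmonic in $\U$. By \eqref{estF} and \eqref{estH},
\begin{equation}\label{v}
|v(z)|\ll\frac{(1+|z|)^2}{y^2},\qquad \lim_{m\to\infty}\pi y_m\,v(iy_m)=\int_\R F\dd\mu+\int_\R F_-\dd\nu_s .
\end{equation}

We determine the boundary behavior of $v$ on a bounded open interval $I$. Put $\sigma=|E|^2\nu_s$. By \eqref{herglotz}, $H_s(z)=\frac1{\pi i}\int_I\frac{\dd\sigma(t)}{t-z}+J(z)$, where $J$ is analytic across $I$ and purely imaginary on $I$. Since $U\sigma=F\nu_s$, we obtain
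$$
U(z)H_s(z)=\frac1{\pi i}\int_I\frac{F(t)\dd\nu_s(t)}{t-z}-\frac1{\pi i}\int_I\frac{U(t)-U(z)}{t-z}\dd\sigma(t)+U(z)J(z).
$$
The last two terms are analytic across $I$ and purely imaginary on $I$. Also $P[F\mu]-\re U$ tends to zero at each real point, because $F\mu$ has the continuous density $U$. It follows that
\begin{equation}\label{boundary}
v(z)-P[\mathbf 1_IF_+\nu_s](z)\to0\qquad\text{as $z$ tends to any point of $I$.}
\end{equation}

Consequently $v_-$, extended by zero to the closed lower half-plane, is continuous and subharmonic in $\C$. It is bounded by \eqref{v} and Lemma \ref{growth}, so it is constant, and hence zero. Thus $v\geq0$. By \eqref{boundary}, the Herglotz representation of $v$ is $v=cy+P[F_+\nu_s]$ with $c\geq0$. Hence
$$
\pi y\,v(iy)=\pi cy^2+\int_\R\frac{y^2}{t^2+y^2}\,F_+(t)\dd\nu_s(t).
$$
Take $y=y_m$ and let $m\to\infty$. Then \eqref{v} and monotone convergence give $c=0$ and $\int F_+\dd\nu_s=\int F\dd\mu+\int F_-\dd\nu_s$.
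\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Note that the difference of two majorants belongs to $\X$.

\smallskip
\noindent{\it Step 1. Existence.} If $M_j$ is a minimizing sequence, then $M_j-M_1$ is bounded in $\X$. A subsequence of $M_j$ therefore converges locally uniformly to some $M\in M_1+\X$. Clearly $M\geq g$, and $M$ is extremal by Fatou's lemma.

\smallskip
\noindent{\it Step 2. A test function.} Let $M$ be a majorant whose contact set contains no $\Tau(s)$. In this step and the next we show that $M$ is not extremal.

The set $\Sch$ is compact for locally uniform convergence. The Herglotz measure depends weak-$*$ continuously on the function it represents, so $s\mapsto\int\phi\dd\nu_s$ is continuous for each $\phi\in C_c(\R)$. The function $M-\ov g$ is non-negative and lower semicontinuous, so it is the increasing limit of non-negative functions $\phi_j\in C_c(\R)$. By assumption $\int(M-\ov g)\dd\nu_s>0$ for all $s$. Hence the increasing open sets $\{s:\int\phi_j\dd\nu_s>0\}$ cover $\Sch$. By compactness there are $\phi\in C_c(\R)$ and $\delta>0$ such that
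\begin{equation}\label{test}
0\leq\phi\leq M-\ov g,\qquad\int_\R\phi\dd\nu_s\geq2\delta\quad\text{for all }s\in\Sch .
\end{equation}

\smallskip
\noindent{\it Step 3. A better majorant.} For $n\geq2$ define a sublinear functional on real $L^1(\mu)$ by
$$
J_n(h)=\inf_{F\in\X}\bigg\{\int_\R F\dd\mu+n\int_\R(h-F)_+\dd\mu\bigg\}.
$$
It satisfies $\int h\dd\mu\leq J_n(h)\leq n\int h_+\dd\mu$. The Hahn--Banach theorem gives a linear functional $\ell\leq J_n$ with $\ell(-\phi)=J_n(-\phi)$. The upper bound on $J_n$ shows that $\ell(h)=\int h\omega\dd\mu$ with $0\leq \omega\leq n$. Applying $\ell\leq J_n$ to $\pm F$, we get $\ell(F)=\int F\dd\mu$ for $F\in\X$. This holds in particular for $F=ff^*$ with $f\in\HH(E)$, so $\omega\mu$ is a quadrature. By \eqref{dB} and \eqref{test}, $J_n(-\phi)\leq-2\delta$. Hence there is $F_n\in\X$ with
$$
\int_\R(F_n+\phi)_+\dd\mu+(n-1)\int_\R(F_n+\phi)_-\dd\mu\leq\int_\R\phi\dd\mu-\delta .
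$$
The sequence $F_n$ is bounded in $\X$. Let $F\in\X$ be a locally uniform limit of a subsequence. Fatou's lemma gives $(F+\phi)_-=0$ and $\int F\dd\mu\leq-\delta$. Then $M+F\geq M-\phi\geq g$, and $M+F$ is a better majorant than $M$. This proves item (2).

\smallskip
\noindent{\it Step 4. Uniqueness.} Let $g$ be differentiable outside a set $S$ of $k$ points, and let $M_1,\dots,M_r$ be extremal. Their average is extremal and has contact set $\bigcap_jZ(M_j)$. By item (2), this set contains some $\Tau(s)$. At a point $t\in\Tau(s)\setminus S$ we have $\ov g(t)=g(t)$, so $M_j-g$ has a minimum at $t$ and $M_j'(t)=g'(t)$. Therefore all the differences $M_j-M_1$ lie in the space $V$ of Proposition \ref{uniq}. This proves item (3). \qed

\subsection{Proof of Theorem \ref{thm2}}
Item (3) follows from Step 4 above and the second part of Proposition \ref{uniq}.

For item (2), put $F=M_0-M\in\X$, so that $F\leq M_0-\ov g$. If $\int(M_0-\ov g)\dd\nu_s$ is finite, then $F_+\in L^1(\nu_s)$. If $\Tau(s)\subset Z(M)$, then $F_-=0$ on $\Tau(s)$. In either case Proposition \ref{quad} gives
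$$
\int_\R(M_0-\ov g)\dd\nu_s=\int_\R F\dd\mu+\int_\R(M-\ov g)\dd\nu_s .
$$
The last integral is non-negative, and it vanishes exactly when $\Tau(s)\subset Z(M)$. Such an $s$ exists by Theorem \ref{thm1}. This proves \eqref{duality} and identifies the minimizers. If $|g|\leq M_0$ with $M_0\in\X$, then $\int M_0\dd\nu_s=\int M_0\dd\mu$ for all $s$, and \eqref{duality2} follows.

Finally, the right side of \eqref{duality} vanishes exactly when $Z(M_0)$ contains some $\Tau(s)$. This is item (1). \qed

\section{Signed Gaussian Subordination}\label{gauss}

\subsection{Preliminaries}
In this subsection $\Psi$ is any infinite product
\begin{equation}\label{product}
\Psi(w)=\prod_{j\geq1}(1-w/u_j),\qquad u_j>0,\qquad\sum_j1/u_j<\infty,
\end{equation}
and $\kappa,\kappa_u$ are given by \eqref{kappa}. Then $\kappa$ is the infinite convolution of the densities $u_je^{-u_j\lambda}\mathbf 1_{\lambda>0}$. It is a smooth probability density that vanishes on $(-\infty,0]$, each of its derivatives is bounded, and
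\begin{equation}\label{laplace}
\int_0^\infty\kappa(\lambda)e^{\lambda w}\dd\lambda=\frac1{\Psi(w)}\qquad(\re w\leq0).
\end{equation}
It is also a P\'olya frequency function in the sense of I. J. Schoenberg \cite{S}. In particular, a real linear combination of $r+1$ translates of $\kappa$ changes sign at most $r$ times. Note that $\kappa_u'+u\kappa_u=\kappa$. The first lemma is a variant of classical facts on total positivity, and we include its proof.

\begin{lemma}\label{cheb}
Let $\rho\neq0$ be a finite signed measure on $(0,\infty)$ with at most $k$ sign changes. Let $h=\kappa$, or $h=\kappa_u$ with $u\geq0$. Then the numbers $\int h^{(j)}\dd\rho$, $0\leq j\leq k$, are not all zero.
\end{lemma}

\begin{proof}
We first show that $\kappa$ is real analytic on $(0,\infty)$. If $|\arg\zeta|\geq\pi/4$, then $|1-\zeta|^{-1}\leq1+2|\zeta|$. Hence $1/|\Psi(w)|\leq\Psi(-2|w|)=e^{o(|w|)}$ for $|\arg w|\geq\pi/4$. For $\lambda>0$, the Phragm\'en--Lindel\"of principle shows that $w^2e^{-\lambda w}/\Psi(w)$ is bounded for $\pi/4\leq|\arg w|\leq\pi/2$. We may therefore move the contour in \eqref{kappa} to the rays $\arg w=\pm\pi/4$. The resulting integral is analytic in $\lambda$ near $(0,\infty)$.

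It suffices to treat $h=\kappa_u$, because $\kappa=u_1\widetilde\kappa_{u_1}$, where $\widetilde\kappa$ corresponds to $\Psi(w)/(1-w/u_1)$. Let $Q\neq0$ be a real polynomial of degree at most $r$, and let $D=\mathrm d/\mathrm d\lambda$. Replacing $D$ by difference quotients, we see that $Q(D)\kappa$ is a pointwise limit of combinations of $r+1$ translates of $\kappa$. So it changes sign at most $r$ times. It is not identically zero, by \eqref{laplace}.

Suppose that $Q(D)h$ had $r+1$ zeros in $(0,\infty)$. It also vanishes at $0$, and
$$
D\{e^{u\lambda}Q(D)h\}=e^{u\lambda}Q(D)\kappa .
$$
The analytic function $Q(D)\kappa$ would then change sign in each of $r+1$ disjoint intervals, which is impossible. Hence $\det[h^{(j)}(\lambda_i)]_{i,j=0}^r$ does not vanish on the connected set $0<\lambda_0<\dots<\lambda_r$, and so it has constant sign there.

Now let $I_0<\dots<I_r$, with $r\leq k$, be the intervals of the given partition on which $\rho$ is not zero. Then
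$$
\det\bigg[\int_{I_i}h^{(j)}\dd|\rho|\bigg]_{i,j=0}^r=\int_{I_0}\!\cdots\!\int_{I_r}\det\big[h^{(j)}(\lambda_i)\big]\dd|\rho|(\lambda_r)\cdots\dd|\rho|(\lambda_0)\neq0 .
$$
The vector $(\int h^{(j)}\dd\rho)_{j=0}^r$ is a signed sum of the rows of this matrix, so it is not zero.
\end{proof}

Interpolants built from $\kappa$ appear in \cite{HV,CL,CL2}. The next lemma goes in the opposite direction: an interpolant of moderate growth must have that form.

\begin{lemma}\label{division}
Let $G(w)=\int_0^\infty e^{-\lambda w}\dd\rho(\lambda)$, where $\rho$ is a finite signed measure. Let $N$ be entire with $|N(w)|\ll e^{C|w|^{1/2}}$. Assume that $(N-G)/\Psi$ is analytic for $\re w>0$, and that $N/\Psi$ grows at most polynomially for $\re w\leq0$. Then there is a polynomial $T$ such that
\begin{equation}\label{right}
N(u)-G(u)=\Psi(u)\bigg\{T(u)-\int_0^\infty\kappa_u\dd\rho\bigg\}\qquad(u\geq0)
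\end{equation}
and, for every $l\geq1$,
\begin{equation}\label{left}
\frac{N(-r)}{\Psi(-r)}=T(-r)+\sum_{j=1}^l r^{-j}\int_0^\infty\kappa_0^{(j)}\dd\rho+O(r^{-l-1})\qquad(r\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
Define
$$
T(w)=\begin{cases}\dfrac{N(w)-G(w)}{\Psi(w)}+\displaystyle\int_0^\infty\!\!\int_0^\lambda\kappa(t)e^{w(t-\lambda)}\dd t\dd\rho(\lambda)&\text{if }\re w\geq0,\\[4mm]
\dfrac{N(w)}{\Psi(w)}-\displaystyle\int_0^\infty\!\!\int_\lambda^\infty\kappa(t)e^{w(t-\lambda)}\dd t\dd\rho(\lambda)&\text{if }\re w\leq0.\end{cases}
$$
Each double integral is bounded and continuous in its closed half-plane and analytic inside. By \eqref{laplace} the two expressions agree on the imaginary axis, so $T$ is entire.

In the right half-plane $(N-G)e^{-2C\sqrt w}$ is bounded. It stays bounded after division by the Blaschke product $\Psi(w)/\Psi(-w)$, and $|\Psi(-w)|\geq1$ there. Thus $T$ has order at most $1/2$. It grows at most polynomially on the imaginary axis, so it is a polynomial by the Phragm\'en--Lindel\"of principle. The first expression for $T$ is \eqref{right}. Repeated integration by parts in the second gives \eqref{left}, since $\kappa^{(j-1)}=\kappa_0^{(j)}$.
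\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
The function $g$ is continuous, and it is differentiable away from the origin. By Theorem \ref{thm2} its extremal majorant $M$ is unique, and hence even. Also $M\in\X$, because $g\in L^1(\mu)$. Write $M(z)=N(z^2)$, let $G$ be as in Lemma \ref{division}, and put $R=N-G$. Since $R\geq0$ on $[0,\infty)$, every positive zero of $R$ is at least double.

Call $s$ \emph{optimal} if $\Tau(s)\subset Z(M)$. These are the maximizers in \eqref{duality2}. The idea of the proof is that every zero of an optimal $s$ forces one more coefficient in \eqref{left} to vanish, while Lemma \ref{cheb} allows at most $k$ such relations. We let $\Sigma$ be the sector $\pi/4\leq\arg z\leq3\pi/4$, which $z\mapsto z^2$ maps onto the closed left half-plane.

\smallskip
\noindent{\it Step 1. Symmetrization.} By \eqref{dB} and Proposition \ref{quad}, the measures $\nu_s$ are exactly the quadratures. They form a convex set. Moreover, $\nu_s$ determines $s$. Indeed, it determines $H_s$ up to an imaginary constant. This constant is fixed because $H_s\to1$ along any sequence on which $\Theta\to0$, and such sequences exist since $\Theta$ is a non-constant inner function.

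We have $\ov{\Theta(-\ov z)}=\Theta(z)$, so the reflection of $\nu_s$ corresponds to $\ov{s(-\ov z)}$. Since $Z(M)$ is symmetric, the even part of an optimal measure is optimal. In Steps 3 and 4 we let $s$ be any optimal function with $\nu_s$ even, so that $s(z)=\ov{s(-\ov z)}$.

\smallskip
\noindent{\it Step 2. The function $R$ cannot have too many zeros.} The function $A=E/(1+H_{-1})$ is even, has positive exponential type, and has only real simple zeros. Hence $A(z)=A(0)\prod_{j\geq1}(1-z^2/a_j^2)$ with infinitely many factors. Normalizing $\p(0)=0$, we have $\p(a_j)=\pi(j-\frac12)$.

We claim that there is no product \eqref{product} such that $R/\Psi$ is analytic for $\re w>0$ and
\begin{equation}\label{toobig}
|\Psi(z^2)|\gg(1+|z|)^{2k+2}|A(z)|^2\qquad(z\in\Sigma).
$$
If there were, \eqref{estF} and \eqref{estH} would show that $N/\Psi$ grows at most polynomially in the left half-plane, and that $N(-r)/\Psi(-r)=o(r^{-k-3/2})$ along $r=y_m^2$. By \eqref{left} we would get $T=0$ and $\int\kappa^{(j)}\dd\rho=0$ for $0\leq j\leq k$. This contradicts Lemma \ref{cheb}.

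Applying the claim to $\Psi(w)=(1-w)^{k+1}\prod_j(1-w/a_j^2)^2$, we see that $R\not\equiv0$.

\smallskip
\noindent{\it Step 3. The function $s$ is a finite Blaschke product.} Since $R\not\equiv0$, the nodes have no accumulation point in $(0,\infty)$. So $s=e^{i\psi}$ there, and \eqref{nodes} holds.

Suppose that $\psi$ is unbounded on $(0,\infty)$. Then there is $\eta>0$ such that $\psi(x)-\psi(\eta)-2\p(\eta)\geq2\pi(k+3)$ for all large $x$. Let $x_1<x_2<\cdots$ be the nodes in $(\eta,\infty)$. By \eqref{nodes}, $x_{j+k+1}\leq a_j$ for all large $j$. The points $x_j^2$ are zeros of $R(w)e^{-C\sqrt w}$, which is bounded in the right half-plane for large $C$. Hence $\sum x_j^{-2}<\infty$.

Put $\Psi(w)=\prod_j(1-w/x_j^2)^2$, so that $R/\Psi$ is analytic for $\re w>0$. For $\re w\leq0$, the quantity $|1-w/a|$ is non-increasing in $a>0$, and for each fixed $a$ it is comparable to $1+|w|$. Comparing the factors of $\Psi$ with those of $A^2$, we obtain \eqref{toobig}, a contradiction.

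So $\psi$ is bounded on $(0,\infty)$. By \eqref{nodes} and symmetry, the nodes do not accumulate at the origin, and $s$ has bounded argument on $\R$. Thus $s$ is a finite Blaschke product, say of degree $n$. By symmetry, $s=\pm q^*/q\in\B_n$ with $\deg q=n$.

\smallskip
\noindent{\it Step 4. The formula and the degree bound.} Let $\Phi$, $\ep$ and $\Psi$ correspond to $s$ as in \eqref{Psi}. In $\U$ we have $|\Phi|=|Eq|/|1+H_s|$, so $\Phi$ has positive exponential type. The function $\Phi(z)/z^\ep$ is even and has only real simple zeros. By Hadamard's theorem, $\Psi$ has the form \eqref{product} and $\Psi(z^2)$ is a constant multiple of $\Phi(z)^2/z^{2\ep}$. Therefore, for some $c>0$,
$$
\bigg|\frac{N(z^2)}{\Psi(z^2)}\bigg|=c\,\frac{|z|^{2\ep}}{|q(z)|^2}\,|1+H_s(z)|^2\,\bigg|\frac{M(z)}{E(z)^2}\bigg|\qquad(z\in\U).
$$
By \eqref{estF} and \eqref{estH}, Lemma \ref{division} applies, and $N(-r)/\Psi(-r)=o(r^{\ep-n-1/2})$ along $r=y_m^2$. From \eqref{left} we conclude that $T$ is constant, that $T=0$ unless $(n,\ep)=(0,1)$, and that
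$$
\int_0^\infty\kappa_0^{(j)}\dd\rho=0\qquad(1\leq j\leq n-\ep).
$$
If $\ep=1$, then the origin is a node. So $R(0)=0$, and \eqref{right} gives $T=\int\kappa_0\dd\rho$. In all cases $T=\ep\int\kappa_0\dd\rho$, and \eqref{formula} and \eqref{equations} follow.

The equations \eqref{equations} say that $\int h^{(j)}\dd\rho=0$ for $0\leq j<n$, where $h=\kappa$ if $\ep=0$ and $h=\kappa_0$ if $\ep=1$. Lemma \ref{cheb} now gives $n\leq k$.

\smallskip
\noindent{\it Step 5. Uniqueness of the nodes.} Let $s_1$ and $s_2$ be optimal, and let $\nu_s$ be the even part of $(\nu_{s_1}+\nu_{s_2})/2$. Then $s\in\B_k$ and $\Tau(s_i)\subset\Tau(s)$. Counting the nodes in $[-x,x]$ by \eqref{nodes}, we find that $s_i$ has bounded argument. So $s_i$ is rational. It agrees with $s$ on the infinite set $\Tau(s_i)$, where both equal $1/\Theta$. Hence $s_1=s=s_2$.

Finally, \eqref{value} follows from \eqref{duality2} and \eqref{nodes}, since $\p'+\psi'/2=(A_qB_q'-A_q'B_q)/|Eq|^2$. \qed

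\medskip
\noindent{\it Remark:} The degree $k$ does occur. Take $E(z)=e^{-i\pi z}$ and any $s\in\B_k$ with $n=k$ and $\ep=0$. Choose $\rho\neq0$, supported on $k+1$ points, that satisfies the $k$ linear equations \eqref{equations}. Define $M$ by \eqref{formula}. It is entire, and \eqref{laplace} gives $|M(z)|\ll1+|\Psi(z^2)|$, so its type is at most $2\pi$.

From $\kappa_u'=\kappa-u\kappa_u$ we get $\int\kappa_u^{(j)}\dd\rho=(-u)^j\int\kappa_u\dd\rho$ for $j\leq k$. By Lemma \ref{cheb}, $\int\kappa_u\dd\rho$ has no zero for $u\geq0$. So $M\geq g$, after changing the sign of $\rho$ if necessary. Since $\kappa_u^{(k)}=O(1/u)$, we also have $M-g=O(x^{-2})$. Thus $M$ is a majorant that touches $g$ on $\Tau(s)$, and $s$ is the optimal function for $g$.

\section{Applications}\label{app}

\subsection{Homogeneous de Branges Spaces}\label{hom}
For $\beta>-1$ let
$$
E_\beta(z)=\Gamma(\beta+1)\,(z/2)^{-\beta}\,\{J_\beta(z)-iJ_{\beta+1}(z)\},
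$$
where $J_\beta$ is the Bessel function. This function satisfies our standing assumptions with $\tau=1$, and $E_\beta^*(z)=E_\beta(-z)$. The weight $|E_\beta(x)|^{-2}$ is comparable to $|x|^{2\beta+1}$ for $|x|\geq1$, and $c_\beta|x|^{2\beta+1}\dd x$ is a quadrature for a constant $c_\beta>0$ (see \cite{HV} or \cite[\S4.1]{G}). In terms of modified Bessel functions,
$$
\Theta(iy)=\frac{I_\beta(y)-I_{\beta+1}(y)}{I_\beta(y)+I_{\beta+1}(y)}\to0\qquad(y\to\infty),
$$
so \eqref{C} holds. By \eqref{dB} and Proposition \ref{quad}, $\int F\dd\mu=c_\beta\int F(x)|x|^{2\beta+1}\dd x$ for all $F\in\X$.

Hence, if $g$ is bounded near the origin, the weights $|E_\beta|^{-2}$ and $|x|^{2\beta+1}$ have the same majorants and the same extremal majorants. Theorems \ref{thm1}--\ref{thm3} therefore apply to power weights, and a dilation gives every exponential type.

In this setting the domination hypothesis of Theorem \ref{thm3} holds whenever $\int\lambda^{-\beta-1}\dd|\rho|<\infty$. To see this, put $h(x)=\int e^{-\lambda x^2}\dd|\rho|$, and take a Schwartz function $\omega\geq0$ of type at most $2$ with $\omega\geq1$ on $[-1,1]$. Then $\sum_{n\in\Z}h(n)\,\omega(x-n)$ lies in $\X$ and bounds $|g|$.

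\subsection{Extremal Functions in Euclidean Spaces}
Assume that $E^*(z)=E(-z)$. As in \cite{HV,CL2}, we measure the type of an entire function on $\C^d$ with the norm $\|z\|=\sup\{|z\cdot t|:t\in\R^d,\ |t|\leq1\}$. Majorants on $\R^d$ are defined as before, with type at most $2\tau$ and with the measure
$$
\dd\mu_d(x)=\frac{2\dd x}{|S^{d-1}|\,|x|^{d-1}\,|E(|x|)|^2}.
$$
By \S\ref{hom}, the choice $E=E_{d/2-1}$ corresponds to Lebesgue measure on $\R^d$.

\begin{theorem}\label{radial}
Let $g$ be an even function on $\R$ that has a majorant. Assume that $g$ is differentiable on $\R$, or that \eqref{C} holds and $g$ is differentiable on $\R\setminus\{0\}$. Let $M$ be its extremal majorant. Then $M(|x|)$ is the only extremal majorant of $g(|x|)$ on $\R^d$, radial or not.
\end{theorem}

\begin{proof}
By Theorems \ref{thm1} and \ref{thm2}, $M$ is unique and hence even. So $M(\sqrt{z\cdot z})$ is entire on $\C^d$. It has type at most $2\tau$, because $|z\cdot z|\leq\|z\|^2$. For any majorant $\mathcal M$ of $g(|x|)$, polar coordinates give
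$$
\int_{\R^d}\{\mathcal M(x)-g(|x|)\}\dd\mu_d(x)=\frac1{|S^{d-1}|}\int_{S^{d-1}}\int_\R\{\mathcal M(t\theta)-g(t)\}\dd\mu(t)\dd\theta .
$$
Each inner integral is at least $\int(M-g)\dd\mu$, with equality only if $\mathcal M(t\theta)=M(t)$ for all $t$. So $M(|x|)$ is extremal. Any extremal $\mathcal M$ agrees with it on almost every line through the origin, and hence everywhere.
\end{proof}

In particular, \eqref{formula} gives the unique extremal majorant of a signed mixture of Gaussians in every dimension. The next result shows that the radial symmetry of $g$ cannot be dropped. We use the normalization $\widehat M(\xi)=\int M(x)e^{-2\pi ix\cdot\xi}\dd x$.

\begin{theorem}\label{nonunique}
Let $d\geq2$ and let $K\subset\R^d$ be a convex body symmetric about the origin. There is a real analytic Schwartz function $g$ with the following property. Among the continuous $M\in L^1(\R^d)$ with $M\geq g$ and $\supp\widehat M\subset K$, the minimizers of $\int M\dd x$ form a set of infinite dimension.
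\end{theorem}

\begin{proof}
Let $\|\cdot\|_K$ be the norm with unit ball $K$, and fix a plane through the origin. By continuity this plane contains $u,v$ with $\|u\|_K=\|v\|_K=\|u-v\|_K=1$. Consider the hexagon with vertices $\pm u,\pm v,\pm(u-v)$. If the midpoint of one of its sides is interior to $K$, rename the endpoints of that side $u,v$. Otherwise replace $u,v$ by the midpoints $(u+v)/2$ and $(2v-u)/2$, whose difference is a third midpoint and whose sum has norm $3/2$. In both cases
$$
\|u\|_K=\|v\|_K=\|u-v\|_K=1,\qquad\|u+v\|_K<2 .
$$
Every non-zero point of $\Z u+\Z v$ can be written as $ap+bp'$, where $p,p'$ are adjacent vertices of the corresponding hexagon and $a\geq1$, $b\geq0$. Its norm is $\|(a+b)p-b(p-p')\|_K\geq a\geq1$.

After a linear change of variables, $u$ and $v$ are the first two coordinate vectors. For an admissible $M$, the continuous function $\widehat M$ vanishes at the non-zero points of $\Z u+\Z v$. Poisson summation, which converges absolutely for integrable band-limited functions, gives
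\begin{equation}\label{poisson}
\int_{\R^d}M(x)\dd x=\sum_{n\in\Z^2}\int_{\R^{d-2}}M(n,x')\dd x' .
\end{equation}
Let $\omega\geq0$ be a non-zero Schwartz function with spectrum in a small ball about the origin. Put
$$
g(x)=-(\sin^2\pi x_1+\sin^2\pi x_2)\,\omega(x),\qquad M_\xi(x)=\sin(\pi x_1)\sin(\pi x_2)\cos(\xi\cdot x)\,\omega(x).
$$
By \eqref{poisson}, every admissible $M$ has a non-negative integral. The four points $(\pm u\pm v)/2$ are interior to $K$, so $M_\xi$ has spectrum in $K$ for all small $\xi$. Finally, $M_\xi\geq g$, and $\int M_\xi\dd x=0$ by \eqref{poisson}.
\end{proof}

\subsection{Two-Sided Approximation}
D. Jackson \cite{J} proved that a continuous function on an interval has a unique best $L^1$ approximation by polynomials of given degree. For exponential type and de Branges weights, F. Littmann and M. Spanier \cite{LS} showed that $\sgn(AB)$ annihilates $\X$, and used this to approximate particular functions. The method of Proposition \ref{uniq} gives Jackson's theorem in general. Neither \eqref{C} nor symmetry is assumed here.

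\begin{theorem}\label{jackson}
Let $g:\R\to\R$ be continuous, and suppose that $\int|g-F|\dd\mu$ is finite for some real entire $F$ of type at most $2\tau$. Then exactly one such $F$ minimizes this integral.
\end{theorem}

\begin{proof}
Existence follows as in Step 1 of the proof of Theorem \ref{thm1}. Suppose that $F_1\neq F_2$ are minimizers. Then $F_0=(F_1+F_2)/2$ is a minimizer too, and by continuity $2|g-F_0|=|g-F_1|+|g-F_2|$ everywhere. Hence $F=F_1-F_2\in\X$ vanishes on $Z=\{g=F_0\}$, and so $Z$ is discrete.

The function $\chi=\sgn(g-F_0)$ is locally constant off $Z$. The first variation at $F_0$ shows that $\chi\mu$ annihilates $\X$. Thus $(1+\chi)\mu$ is a quadrature. By \eqref{dB} there is $s\in\Sch$ such that $\zeta=H_s-1$ satisfies $\re\zeta=P[\chi\dd t]$.

Put $Y=\sin(\pi\zeta/2)$. On $\R\setminus Z$ we have $\re\zeta=\pm1$, so $Y$ is real there and $|Y|\geq1$. The jumps of $\chi$ have size at most $2$, so $|\im\zeta(z)|\leq\frac2\pi\log\frac1{|z-t|}+O(1)$ near each $t\in Z$. By reflection, $Y$ is meromorphic in $\C$, with at most simple poles, all of them on $Z$.

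In $\U$ the functions $e^{\pm i\pi\zeta/2}$ have non-negative real part, and $|\zeta|/|\zeta+2|=|\Theta s|\leq|\Theta|$. Therefore
$$
|Y(z)|\ll\min\{1,|\zeta(z)|\}\,e^{\pi|\im\zeta(z)|/2}\ll|\Theta(z)|\,(1+|z|)^2/y .
$$
It follows that $W=FY/(EE^*)$ is real entire and that $|W|\ll|F/E^2|\,(1+|z|)^2/y$ in $\U$. By \eqref{estF} and Lemma \ref{growth}, $W$ is bounded and $W(iy)\to0$. Hence $W=0$, and so $F=0$, a contradiction.
\end{proof}

\end{document}
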